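\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\frf{\mathfrak{f}}
\newcommand\frF{\mathfrak{F}}
\newcommand\frG{\mathfrak{G}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Conditional uniqueness for stochastic Navier-Stokes equations]
{A short proof of conditional uniqueness for stochastic Navier-Stokes equations}
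\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q30, 35R60, 60H15}
\keywords{Stochastic Navier-Stokes equations, conditional uniqueness,
Morrey spaces, Fefferman-Phong inequality}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gy\"ongy and Krylov
on conditional uniqueness for stochastic Navier-Stokes equations in $\bR^d$.
The tools are Plancherel's theorem, the Cauchy-Schwarz inequality and
It\^o's formula in a Hilbert space. The smallness constant we obtain is
explicit and independent of $d$.
\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid filling $\bR^d$ is described by the
Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu=\nu\Delta u-u_{(u)}-\nabla p+f,\qquad \Div u=0,
\end{equation}
where $u_{(u)}=u^jD_ju$. Leray \cite{Le} and Hopf \cite{Ho} constructed weak
solutions of finite energy. For $d=3$ and a suitable force these are not
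unique \cite{ABC}, so a uniqueness theorem needs an additional condition.
The classical one, going back to Prodi \cite{Pr}, Serrin \cite{Se} and
Ladyzhenskaya \cite{La}, is
\begin{equation}\label{LPS}
\int_0^T|u_t|_{L_p}^q\,dt<\infty,\qquad
\frac dp+\frac2q\le1,\quad d<p\le\infty,\quad 2\le q<\infty.
\end{equation}

Stochastic versions of \eqref{NS} with gradient noise were derived and solved
by Mikulevicius and Rozovskii \cite{MR04,MR05}. For these equations
Gy\"ongy and Krylov \cite{GK} replaced \eqref{LPS} by a weaker condition.
They call a solution admissible if it is the sum of a function with bounded
Morrey norm and a function from $L_2([0,T],L_\infty)$, and prove the following.

\smallskip
{\em If the Morrey part of an admissible solution is small compared with the
parabolicity constant, then no other admissible solution has the same initial
value.}
\smallskip

Their proof estimates the energy of the difference of two solutions. It rests
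on two results established elsewhere. The first is an It\^o formula in a
Gelfand triple, with an additional drift that is only integrable in time
\cite{GK24}. The second is a form of the Fefferman-Phong inequality, which
says that Morrey functions are multipliers from $W^1_2$ to $L_2$.

The purpose of this note is to prove the theorem, Theorem \ref{thm2} below,
without quoting either result. We keep the energy method of \cite{GK} and
simplify it in three places.

First, we prove the Fefferman-Phong inequality in a few lines
(Lemma \ref{lemFP}). The $W^{-1}_2$-norm is bounded by an integral of ball
averages over their radii $\rho$, and the Cauchy-Schwarz inequality is applied
to each average with the weight $1+(\rho|b|)^r$, where $b$ is the Morrey
function. No maximal functions, $A_1$ weights or Riesz potentials occur.

Second, we obtain the energy equality from Fourier truncations
(Lemma \ref{lemIto}). These are nested orthogonal projections, so continuity
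of the solution follows from Pythagoras' theorem, with no further estimate.

Third, we write the convective term as the divergence of $u\otimes u$, which
is square integrable for admissible solutions. Then it need not be split
between two spaces, and no dual spaces or trilinear forms are required.

The inequality in Lemma \ref{lemFP} is due to Fefferman and Phong \cite{Fe}
and was refined by Chang, Wilson and Wolff \cite{CWW}. The simplified proof of
Chiarenza and Frasca \cite{CF}, like that of Krylov \cite{Kr23}, uses
maximal functions and $A_1$ weights; see also \cite{Kr24}. Our weighted
Cauchy-Schwarz step is a form of Schur's test, and the integral to which it
leads resembles the condition in \cite{CWW}. We do not know an earlier source
for this proof. Deriving It\^o's formula by smoothing is a known method, used
with resolvents in \cite{Kr13,GK24}, and Lemma \ref{lemIto} is a special case
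of the formula in \cite{GK24}. For the deterministic equations, uniqueness
criteria in multiplier and Morrey spaces were studied by Lemari\'e-Rieusset
\cite{LR02,LR07}. Recently Cotter and Gy\"ongy \cite{CG} carried the theorem of
\cite{GK} over to Lipschitz domains and noise with jumps, using a further
extension of It\^o's formula in Gelfand triples. We treat neither that setting
nor the separate result of \cite[Section 5]{GK} on $W^1_2$-regularity.

We end the introduction with some notation. Throughout, $d\ge3$ and
$T\in(0,\infty)$ are fixed, and repeated indices are summed. We write
$|\cdot|$ for Euclidean, Hilbert-Schmidt and $\ell_2$-norms, $\|g\|$ for the
$L_2(\bR^d)$-norm of $|g|$, and $(g,h)=\int_{\bR^d}g\cdot h\,dx$. The space of
divergence-free fields in $L_2=L_2(\bR^d,\bR^d)$ is denoted by $\cH$, and
$\cV=\cH\cap W^1_2$. The orthogonal projection $\cS$ of $L_2$ onto $\cH$ is
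the Fourier multiplier with symbol $I-\xi\otimes\xi/|\xi|^2$, and
$\cR=I-\cS$. The $w^k$, $k\ge1$, are independent $\cF_t$-Wiener processes on a
complete filtered probability space $(\Omega,\cF,(\cF_t),P)$, with all null
sets in $\cF_0$. For functions of $(\omega,t)$, ``a.e.'' refers to
$P\otimes dt$, and a modification of a process is a process equal to it a.e.

\section{Formulation of the main theorems}

As in \cite{GK}, we study on $\Omega\times[0,T]\times\bR^d$ the equations
\begin{align}
du_t={}&\big(D_i(a^{ij}_tD_ju_t+\frf^i_t(u_t))+f_t(u_t,Du_t)-u_{t(u_t)}
-\nabla p_t+\gamma^{ki}_tD_iq^k_t\big)\,dt\nonumber\\
&+\big(\sigma^{ik}_tD_iu_t+h^k_t(u_t)-\nabla q^k_t\big)\,dw^k_t,
\qquad\Div u_t=0,\label{eq}
\end{align}
with initial value $u_0$. Here $a^{ij}_t(x)$ and $\sigma^{ik}_t(x)$ are
real-valued, while $\gamma^{ki}_t(x)$, $\frf^i_t(x,u)$, $h^k_t(x,u)$ and
$f_t(x,u,z)$ are $\bR^d$-valued, for $u\in\bR^d$ and $z\in\bR^{d\times d}$.
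All of them are measurable with respect to the product of the predictable and
Borel $\sigma$-algebras.

The pressures $q^k$ are eliminated by the relation $\nabla q^k_t=\cR G^k_t(u_t)$.
Accordingly we set
$$
G^k_t(u)=\sigma^{ik}_tD_iu+h^k_t(u),\qquad
F_t(u)=f_t(u,Du)+\gamma^{ki}_t\big(\cR G^k_t(u)\big)^i.
$$

\begin{definition}
A solution of \eqref{eq} is a predictable $\cV$-valued process $u$ which
almost surely belongs to $L_2([0,T],\cV)\cap L_\infty([0,T],\cH)$ and, for each
$\varphi\in\cV\cap L_d$, satisfies a.e.
\begin{align}
(u_t,\varphi)={}&(u_0,\varphi)
-\int_0^t\big[(a^{ij}_sD_ju_s+\frf^i_s(u_s),D_i\varphi)
+(u_{s(u_s)},\varphi)\big]\,ds\nonumber\\
&+\int_0^t(F_s(u_s),\varphi)\,ds+\int_0^t(G^k_s(u_s),\varphi)\,dw^k_s.
\label{weak}
\end{align}
An $\cH$-solution is a continuous adapted $\cH$-valued process in
$L_2([0,T],\cV)$ (a.s.) for which, almost surely, \eqref{weak} holds for all
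$t\in[0,T]$ and $\varphi\in\cV\cap L_d$.
\end{definition}

The convective term makes sense because
$|(u_{(u)},\varphi)|\le N(d)\|Du\|^2|\varphi|_{L_d}$ by the H\"older and
Sobolev inequalities.

In the assumptions below, $\vartheta,\lambda,\chi,\kappa$ are nonnegative
predictable processes and $\frF,\frG$ are nonnegative predictable random
fields such that
$$
\int_0^T\big(\vartheta_t^2+\lambda_t^2+\chi_t^2+\kappa_t
+\|\frF_t\|^2+\|\frG_t\|\big)\,dt<\infty\quad\text{(a.s.)}.
$$
The inequalities are required for all values of the arguments.

\begin{assumption}\label{A1}
We have $|\gamma_t|\le\vartheta_t$ and, for a constant $\delta>0$,
$$
|a|\le\delta^{-1},\qquad
\big(a^{ij}-\tfrac12\sigma^{ik}\sigma^{jk}\big)\xi^i\xi^j\ge\delta|\xi|^2,
\quad\xi\in\bR^d.
$$
\end{assumption}

\begin{assumption}\label{A2}
(i) The growth conditions
\begin{gather*}
|\frf_t(x,u)|+|h_t(x,u)|\le\lambda_t|u|+\frF_t(x),\\
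|f_t(x,u,z)|\le\kappa_t|u|+\chi_t|z|+\frG_t(x)
\end{gather*}
hold.

(ii) The Lipschitz conditions
\begin{gather*}
|\frf_t(x,u)-\frf_t(x,u')|+|h_t(x,u)-h_t(x,u')|\le\lambda_t|u-u'|,\\
|f_t(x,u,z)-f_t(x,u',z')|\le\kappa_t|u-u'|+\chi_t|z-z'|
\end{gather*}
hold.
\end{assumption}

\begin{assumption}\label{A3}
$u_0$ is $\cH$-valued and $\cF_0$-measurable.
\end{assumption}

Fix $r\in(2,d]$ and $\rho_0\in(0,1]$, and put
$$
K=\Big(\frac{8r}{r-2}\Big)^{1/2}.
$$

\begin{definition}\label{adm}
A predictable random field $u$ is admissible if it is a sum $u^M+u^B$ of
predictable random fields with the following property. There are a constant
$\hat u$ and a predictable process $\bar u\ge0$ with
$\int_0^T\bar u_t^2\,dt<\infty$ (a.s.) such that, for a.e. $(\omega,t)$, we have
$|u^B_t|_{L_\infty}\le\bar u_t$ and
\begin{equation}\label{morrey}
\Big(\frac1{|B|}\int_B|u^M_t|^r\,dx\Big)^{1/r}\le\frac{\hat u}{\rho}
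\quad\text{for every ball $B$ of radius $\rho\le\rho_0$}.
\end{equation}
\end{definition}

This class contains that of \cite{GK}, where $\int_0^T\bar u^2_t\,dt$ has to be
bounded on $\Omega$.

\begin{theorem}\label{thm1}
Under Assumptions \ref{A1}, \ref{A2}\,(i) and \ref{A3}, every admissible
solution of \eqref{eq} has a modification which is an $\cH$-solution.
\end{theorem}

Admissible solutions are identified with these modifications from now on.

\begin{theorem}\label{thm2}
Under Assumptions \ref{A1}, \ref{A2} and \ref{A3}, let $u$ and $v$ be admissible
solutions of \eqref{eq} with the same initial value $u_0$. If
$$
\min(\hat u,\hat v)<\delta/K,
$$
then, with probability one, $u_t=v_t$ for all $t\in[0,T]$.
\end{theorem}

This is \cite[Theorem 2.2]{GK}, with $K$ in place of an unspecified constant
$N(d,r)$. The moment estimate that accompanies Theorem \ref{thm1} in \cite{GK}
is not needed for uniqueness, and we postpone it to Section \ref{secmom}.

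\begin{corollary}
Under the same assumptions, a solution $u$ that satisfies \eqref{LPS} almost
surely is admissible, and it is the only admissible solution with initial
value $u_0$.
\end{corollary}

\begin{proof}
We use the splitting from \cite{GK}. If $p=\infty$, take $u^M=0$. Otherwise,
for $c>0$, let $\bar u_t=c|u_t|_{L_p}^{p/(p-d)}$ and
$u^M=u\mathbf 1_{|u|>\bar u}$. Then $\bar u\in L_2([0,T])$ (a.s.), since
$2p/(p-d)\le q$. Whenever $0<\bar u_t<\infty$,
$$
\int_{\bR^d}|u^M_t|^d\,dx\le\bar u_t^{\,d-p}|u_t|_{L_p}^p=c^{d-p}.
$$
By H\"older's inequality, \eqref{morrey} holds with $\hat u=N(d)c^{1-p/d}$,
which is less than $\delta/K$ for large $c$.
\end{proof}

\section{Preliminaries}

We use two textbook facts of stochastic calculus. The first is It\^o's formula
in a separable Hilbert space \cite[Theorem 4.32]{DZ}: if
$dX=A\,dt+B^k\,dw^k$, with $A$, $B^k$ predictable and
$\int_0^T(\|A\|+\sum_k\|B^k\|^2)\,dt<\infty$ (a.s.), then
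$$
d\|X\|^2=\Big(2(X,A)+\sum_k\|B^k\|^2\Big)\,dt+2(X,B^k)\,dw^k.
$$
The second is that continuous local martingales starting from zero tend to
zero, uniformly on $[0,T]$ in probability, if their quadratic variations at $T$
tend to zero in probability.

\begin{lemma}\label{lemIto}
Let $y$ be a predictable $\cV$-valued process which almost surely belongs to
$L_2([0,T],\cV)\cap L_\infty([0,T],\cH)$, and let $\eta$ be $\cH$-valued and
$\cF_0$-measurable. Let $\Phi^1,\dots,\Phi^d$, $F$ and $G^1,G^2,\dots$ be
predictable $L_2$-valued processes with
\begin{equation}\label{int}
\int_0^T\big(\|\Phi_s\|^2+\|F_s\|+\|G_s\|^2\big)\,ds<\infty\quad\text{(a.s.)}.
\end{equation}
Suppose that, for each $\varphi\in\cH$ with compactly supported Fourier
transform, a.e.
\begin{equation}\label{lin}
(y_t,\varphi)=(\eta,\varphi)
+\int_0^t\big[(F_s,\varphi)-(\Phi^i_s,D_i\varphi)\big]\,ds
+\int_0^t(G^k_s,\varphi)\,dw^k_s.
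\end{equation}
Then $y$ has a continuous adapted $\cH$-valued modification, and for it, almost
surely for all $t\in[0,T]$,
\begin{equation}\label{energy}
\|y_t\|^2=\|\eta\|^2+\int_0^tI_s\,ds+2\int_0^t(G^k_s,y_s)\,dw^k_s,
\end{equation}
where $I=2(F,y)-2(\Phi^i,D_iy)+\|\cS G\|^2$.
\end{lemma}

\begin{proof}
Let $P_n$ be $\cS$ followed by the Fourier multiplier $\mathbf 1_{|\xi|\le n}$.
The $P_n$ are orthogonal projections in $L_2$ which increase to $\cS$ and commute
with derivatives, and $D_iP_n$ is bounded. Hence
$$
y^n_t=P_n\eta+\int_0^t(P_nF_s+D_iP_n\Phi^i_s)\,ds+\int_0^tP_nG^k_s\,dw^k_s
$$
is a continuous adapted $\cH$-valued process. Taking $\varphi=P_n\psi$ in
\eqref{lin}, with $\psi$ in a countable dense subset of $L_2$, we see that
$y^n=P_ny$ a.e. By It\^o's formula,
\begin{align*}
\|y^n_t\|^2={}&\|P_n\eta\|^2
+\int_0^t\big[2(F_s,P_ny_s)-2(\Phi^i_s,D_iP_ny_s)+\|P_nG_s\|^2\big]\,ds\\
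&+2\int_0^t(G^k_s,P_ny_s)\,dw^k_s.
\end{align*}
Now $P_ny_s\to y_s$ in $W^1_2$. Apply dominated convergence, for fixed
$\omega$, to the $ds$-integral and to
$\int_0^T\|G_s\|^2\|P_ny_s-y_s\|^2\,ds$. It shows that $\|y^n_t\|^2$ converges
to the right-hand side of \eqref{energy}, uniformly in $t$ in probability.

For $m\le n$ we have $y^m=P_my^n$, and therefore
$$
\|y^n_t-y^m_t\|^2=\|y^n_t\|^2-\|y^m_t\|^2.
$$
So $(y^n)$ is Cauchy in probability in $C([0,T],\cH)$. Its limit is the required
modification.
\end{proof}

Next comes the Fefferman-Phong inequality.

\begin{lemma}\label{lemFP}
Let $b\ge0$ be a Borel function on $\bR^d$ such that
$|B|^{-1}\int_Bb^r\,dx\le(\hat b/\rho)^r$ for every ball $B$ of radius
$\rho\le\rho_0$. Then, for real-valued $\varphi\in W^1_2(\bR^d)$,
$$
\|b\varphi\|^2\le K^2\hat b^2\big(\|D\varphi\|^2+\rho_0^{-2}\|\varphi\|^2\big).
$$
\end{lemma}

\begin{proof}
By homogeneity and monotone convergence we may assume that $\hat b=1$ and that
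$b$ is bounded. Put $\psi=b^2\varphi$. Let $A_\rho g(x)$ be the average of $g$
over the ball of radius $\rho$ centred at $x$. The operator $A_\rho$ has symbol
$m(\rho\xi)$, where $m(\xi)$ is the average of $\cos(x\cdot\xi)$ over $|x|<1$.
Since $m(\xi)\ge1/2$ for $|\xi|\le1$,
$$
\int_0^{\rho_0}m^2(\rho\xi)\,\rho\,d\rho\ge\frac18\min(\rho_0^2,|\xi|^{-2})
\ge\frac1{8(|\xi|^2+\rho_0^{-2})}.
$$
Thus Plancherel's theorem and the Cauchy-Schwarz inequality give
\begin{equation}\label{FP1}
\|b\varphi\|^4=(\varphi,\psi)^2
\le8\big(\|D\varphi\|^2+\rho_0^{-2}\|\varphi\|^2\big)
\int_0^{\rho_0}\|A_\rho\psi\|^2\rho\,d\rho.
\end{equation}

The hypothesis says that the weight $W_\rho=1+(\rho b)^r$ satisfies
$A_\rho W_\rho\le2$ for $\rho\le\rho_0$. By the Cauchy-Schwarz inequality again,
$(A_\rho\psi)^2\le2A_\rho(\psi^2/W_\rho)$. As $A_\rho$ preserves integrals,
\begin{align*}
\int_0^{\rho_0}\|A_\rho\psi\|^2\rho\,d\rho
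&\le2\int_{\bR^d}b^2\varphi^2\int_0^\infty
\frac{b^2\rho\,d\rho}{1+(\rho b)^r}\,dx\\
&=2\|b\varphi\|^2\int_0^\infty\frac{s\,ds}{1+s^r}
\le\frac r{r-2}\|b\varphi\|^2,
\end{align*}
because the last integral is at most $\frac12+\frac1{r-2}$. It remains to
insert this into \eqref{FP1}.
\end{proof}

\begin{corollary}\label{cormult}
Let $u$ be an admissible solution. For a.e. $(\omega,t)$ and all
$\varphi\in W^1_2(\bR^d,\bR^d)$,
\begin{gather}
\big\||u_t|\,|\varphi|\big\|\le K\hat u\|D\varphi\|
+(K\hat u\rho_0^{-1}+\bar u_t)\|\varphi\|,\label{mult}\\
(u^i_t\varphi,D_i\varphi)=0.\label{cancel}
\end{gather}
\end{corollary}

\begin{proof}
For \eqref{mult}, apply Lemma \ref{lemFP} with $b=|u^M_t|$ to each component of
$\varphi$. If $\varphi\in C_0^\infty$, the left-hand side of \eqref{cancel} is
$\frac12\int u^i_tD_i|\varphi|^2\,dx=0$. By \eqref{mult} it is continuous in
$\varphi\in W^1_2$, so it always vanishes.
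\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We omit the time variable where possible, and put $C=(2/\delta)^{1/2}$.
Assumption \ref{A1} and the bound $\|\cR g\|\le\|g\|$ give, for
$y\in W^1_2$ and $g=(g^k)$ with $\|g\|<\infty$,
\begin{gather}
\|\sigma^iD_iy\|^2\le2(a^{ij}D_jy,D_iy)-2\delta\|Dy\|^2\le C^2\|Dy\|^2,
\label{coer}\\
\|\gamma^{ki}(\cR g^k)^i\|\le\vartheta\|g\|,\label{gam}
\end{gather}
where $\sigma^i=(\sigma^{ik})_{k\ge1}$.

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\varphi\in\cH$ has compactly supported Fourier transform, then $\varphi$ and
$D\varphi$ are bounded and $\varphi\in\cV\cap L_d$. Also $u^iu\in W^1_1$ and
$D_i(u^iu)=u_{(u)}$, so that $(u_{(u)},\varphi)=-(u^iu,D_i\varphi)$. Thus
\eqref{weak} turns into \eqref{lin} with $y=u$, $\eta=u_0$, $F=F(u)$, $G=G(u)$
and
$$
\Phi^i=\Phi^i(u):=a^{ij}D_ju+\frf^i(u)-u^iu.
$$
Let $\ell=\lambda\|u\|+\|\frF\|$. By Assumption \ref{A2}\,(i), \eqref{coer},
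\eqref{gam} and \eqref{mult},
\begin{equation}\label{growth}
\begin{aligned}
\|G(u)\|&\le C\|Du\|+\ell,\\
\|F(u)\|&\le\kappa\|u\|+\chi\|Du\|+\|\frG\|+\vartheta\|G(u)\|,\\
\|\Phi(u)\|&\le(\delta^{-1}+K\hat u)\|Du\|+\ell
+(K\hat u\rho_0^{-1}+\bar u)\|u\|.
\end{aligned}
\end{equation}
Almost surely $\|u\|$ is essentially bounded and $\|Du\|$ is square integrable
on $[0,T]$. So \eqref{int} holds, and Lemma \ref{lemIto} provides a continuous
modification.

For this modification, write the last term of \eqref{weak} as
$(\int_0^tG^k_s(u_s)\,dw^k_s,\varphi)$. Both sides of \eqref{weak} are then
continuous in $t$ and in $\varphi$ from the separable space $\cV\cap L_d$.
Hence, almost surely, they agree for all $t$ and $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By symmetry we may assume that $\varepsilon:=\delta-K\hat u>0$. By the previous
proof, Lemma \ref{lemIto} applies to $y=u-v$ with $\eta=0$ and
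$$
\Phi=\Phi(u)-\Phi(v),\qquad F=F(u)-F(v),\qquad G=G(u)-G(v).
$$
We estimate the integrand $I$ in \eqref{energy}. Since $u^iu-v^iv=v^iy+y^iu$,
using \eqref{cancel} for $v$ and \eqref{mult} for $u$ we get
$$
(u^iu-v^iv,D_iy)=(y^iu,D_iy)
\le K\hat u\|Dy\|^2+(K\hat u\rho_0^{-1}+\bar u)\|y\|\|Dy\|.
$$
By Assumption \ref{A2}\,(ii), \eqref{coer} and \eqref{gam},
\begin{gather*}
\|\frf(u)-\frf(v)\|\le\lambda\|y\|,\qquad
\|\cS G\|\le\|G\|\le\|\sigma^iD_iy\|+\lambda\|y\|,\\
\|F\|\le(\kappa+\vartheta\lambda)\|y\|+(\chi+C\vartheta)\|Dy\|.
\end{gather*}
Put $\beta=(1+C)\lambda+\chi+C\vartheta+K\hat u\rho_0^{-1}+\bar u$. These bounds
and \eqref{coer} yield
$$
I\le-2\varepsilon\|Dy\|^2+2\beta\|y\|\|Dy\|
+(2\kappa+2\vartheta\lambda+\lambda^2)\|y\|^2\le\zeta\|y\|^2,
$$
where $\zeta=\beta^2/(2\varepsilon)+2\kappa+2\vartheta\lambda+\lambda^2$ is
almost surely integrable over $[0,T]$. With $Z_t=\exp(-\int_0^t\zeta_s\,ds)$,
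equation \eqref{energy} and the product rule give
$$
0\le Z_t\|y_t\|^2\le2\int_0^tZ_s(G^k_s,y_s)\,dw^k_s,\qquad t\in[0,T].
$$
A nonnegative continuous local martingale starting from zero vanishes
identically. Hence, almost surely, $y_t=0$ for all $t\in[0,T]$.
\end{proof}

\begin{remark}
The admissibility of $v$ was used only to obtain \eqref{int} and
\eqref{cancel}. So $v$ may satisfy Definition \ref{adm} with any other exponent
greater than $2$ in place of $r$.
\end{remark}

\section{On the moments of admissible solutions}\label{secmom}

For completeness we derive the moment estimate of \cite[Theorem 2.1]{GK}, by
the usual argument. In this section $N$ stands for constants depending only on
$\delta$.

\begin{proposition}
There is a constant $N'=N'(\delta)\ge1$ with the following property. Let $u$ be
as in Theorem \ref{thm1}, let
$\alpha\ge N'(\lambda^2+\chi^2+\vartheta^2+\kappa)$ be predictable and almost
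surely integrable over $[0,T]$, and set $\phi_t=\int_0^t\alpha_s\,ds$. Then
$$
E\sup_{t\le T}e^{-2\phi_t}\|u_t\|^2
+E\int_0^Te^{-2\phi_t}\big(\|Du_t\|^2+\alpha_t\|u_t\|^2\big)\,dt\le N\,EQ,
$$
where
$$
Q=\|u_0\|^2+\int_0^Te^{-2\phi_t}\|\frF_t\|^2\,dt
+\Big(\int_0^Te^{-\phi_t}\|\frG_t\|\,dt\Big)^2.
$$
\end{proposition}

One can replace $\|Du_t\|$ here by the full $\cV$-norm if $\alpha\ge1$, or if $N$
is allowed to depend on $T$.

\begin{proof}
Take $y=u$ in \eqref{energy}. The convective term drops out by \eqref{cancel}.
By \eqref{coer}, \eqref{growth} and Young's inequality, for $N'$ large enough,
\begin{align*}
I&\le-2\delta\|Du\|^2+2(1+C)\ell\|Du\|+\ell^2+2\|F(u)\|\|u\|\\
&\le-\delta\|Du\|^2+\alpha\|u\|^2+N\|\frF\|^2+2\|\frG\|\|u\|.
\end{align*}
Put $U_t=\sup_{s\le t}e^{-2\phi_s}\|u_s\|^2$ and
$J_t=\int_0^te^{-2\phi_s}(\delta\|Du_s\|^2+\alpha_s\|u_s\|^2)\,ds$. The product
rule gives
\begin{equation}\label{mom}
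e^{-2\phi_t}\|u_t\|^2+J_t\le NQ+2(QU_t)^{1/2}+M_t,
\end{equation}
where $M$ is a continuous local martingale with $M_0=0$ and, by \eqref{growth},
$\langle M\rangle_t\le NU_t(J_t+Q)$.

We may assume that $EQ<\infty$. Let $\tau=T\wedge\inf\{t:U_t+J_t+|M_t|\ge n\}$,
so that $EU_\tau$ and $EJ_\tau$ are finite and $EM_\tau=0$. Taking expectations
in \eqref{mom} at $t=\tau$ gives
$$
EJ_\tau\le N\,EQ+2(EQ\,EU_\tau)^{1/2}.
$$
Taking the supremum over $t\le\tau$ first, and using the Davis and Young
inequalities, gives $EU_\tau\le N(EQ+EJ_\tau)$. The two bounds together imply
$EU_\tau+EJ_\tau\le N\,EQ$. Now let $n\to\infty$.
\end{proof}

\end{document}
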